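# One converter for both directions: a short proof of the necessity and sufficiency of anytime capacity for scalar stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahai and Mitter showed that stabilizing a scalar plant of gain $\lambda>1$ across a noisy channel is equivalent to anytime communication with feedback at rate $\log_2\lambda$. We derive both directions from one lemma about analog-to-digital conversion in base $\beta=\lambda^{1/R}$, where $R$ is the rate of the code. When $\beta>2$, the converter recovers planted digits despite imprecise comparisons, and this gives necessity. When $\beta<2$, it produces a valid expansion despite imprecise comparisons, and this gives sufficiency. Fractional rates, bounded observation noise and control delays need no separate arguments. One extra term in the controller removes the explicit feedback link.

## I. Introduction

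A communication link inside a control loop must do more than deliver enough bits. An unstable plant amplifies every mistake, so old decoding errors have to be corrected quickly. Over a noiseless link this issue is absent, and the threshold for stabilization is the rate $\log_2\lambda$ [5], [6], [7]. For noisy links, Sahai and Mitter [1], building on [2], identified the right figure of merit. They proved that stabilization is equivalent to *anytime* communication with feedback, in which the chance of an uncorrected error decays with its age at a prescribed speed. Later work treats vector plants [3] and efficiently decodable codes [4].

The two halves of the proof in [1] use different machinery. For necessity, bits are planted in the disturbance as a point of a Cantor set and read out by threshold comparisons. For sufficiency, the observer simulates a virtual plant and a virtual controller. Observation noise then calls for overlapping quantization bins, whose cost is amortized by a separate theorem about blocks of time. Non-integer rates are deferred to [2].

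The point of this paper is that the second set of machinery can be dropped. The threshold decoder of the necessity proof, run in a base smaller than 2, is already an observer that proves sufficiency. What it digitizes is a single real number, the discounted sum of all past and future disturbances. The plant reveals this number just fast enough for the digits to be produced on time.

The ingredients have a history. The Cantor encoding and its decoder, the splitting of the state in (2), and the idea of signalling through the plant all come from [1]. Expansions in non-integer bases go back to Rényi [8]. Their tolerance of comparator errors for $\beta<2$, which is part (b) of our lemma, is the principle of the beta-encoder of Daubechies, DeVore, Güntürk and Vaishampayan [9]; see [10] for the version with digits $\pm1$. Li and Baillieul [11] advocated one-bit quantizers for control over noiseless links. The contribution here is to use the beta-encoder as the observer, so that one short induction proves both directions.

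Section II defines the two problems and proves the lemma. Section III proves necessity, Section IV proves sufficiency, and Section V removes the feedback link. Section VI states the resulting equivalence and compares the two proofs. No outside result is used in Sections II–V. Theorem numbers from [1] refer to its arXiv version, and $\log$ means $\log_2$.

## II. Problem definition and the basic tool

Sections II-A and II-B recall the control and communication problems of [1]. Section II-C introduces the converter that links them.

### A. The control problem

The plant is
$$X_{t+1}=\lambda X_t+U_t+W_t,\qquad X_0=0,\qquad \lambda>1. \tag{1}$$
At each time $t\ge0$ the observer sees $Y_t=X_t+N_t$ and chooses a channel input. The channel emits $B_t$, and the controller chooses $U_t$ from $B_0^t=(B_0,\dots,B_t)$. The observer has *output feedback* if it also knows $B_0^{t-1}$. The channel may have memory and arbitrary alphabets. As in [1], any randomization is shared by the two ends.

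The disturbance and the observation noise are arbitrary fixed sequences with $|W_t|\le\Omega/2$ and $|N_t|\le\Gamma/2$, where $\Omega>0$ and $\Gamma\ge0$. Call such sequences *admissible*.

**Definition 2.1.** The loop is *$f$-stable* if $P(|X_t|>m)\le f(m)$ for all $t$, all $m>0$ and all admissible sequences. It is *$\eta$-stable* if $E|X_t|^\eta$ is bounded uniformly over $t$ and all admissible sequences.

Unrolling (1) gives
$$X_t=\lambda^t(z_t-y_t),\qquad z_t=\sum_{j<t}\lambda^{-j-1}W_j,\qquad y_t=-\sum_{j<t}\lambda^{-j-1}U_j. \tag{2}$$
Since $U_t=\lambda^{t+1}(y_t-y_{t+1})$, designing a controller is the same as choosing each $y_{t+1}$ as a function of $B_0^t$.

Multiplying $X,U,W,N$ by a common positive number affects only the constants in the theorems below. We therefore choose units freely.

### B. The communication problem

A *message* is a sequence $S_1,S_2,\dots$ of signs $\pm1$. Write $S^k$ for its first $k$ terms. At rate $R>0$, the first $n(t)=\lfloor Rt\rfloor$ terms have arrived by time $t$.

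A *rate $R$ code* (with feedback) has an encoder that chooses the channel input at time $t$ from $S^{n(t)}$ and $B_0^{t-1}$. Its decoder outputs a string $\widehat S(t)$ of $n(t)$ signs, based on $B_0^t$. The *lag* at time $t$ is
$$D_t=\min\{d\in\{0,\dots,t\}:\ \widehat S(t)\text{ begins with }S^{n(t-d)}\}.$$
Thus $D_t>d$ means that some bit which had arrived by time $t-d$ is decoded wrongly at time $t$. For $t<0$, let $\widehat S(t)$ be empty and $D_t=0$.

**Definition 2.2.** A code has *anytime reliability $g$* if $P(D_t>d)\le g(d)$ for every message and all integers $t,d\ge0$. It has *anytime reliability $\alpha$* if this holds with $g(d)=K2^{-\alpha d}$ for some $K$. The *feedback anytime capacity* $C_{\rm any}(\alpha)$ is the supremum of the rates of codes with reliability $\alpha$.

### C. Conversion with imprecise comparisons

Fix a base $\beta>1$ with $\beta\ne2$, and put
$$L=\sum_{k\ge1}\beta^{-k}=\frac1{\beta-1},\qquad \mu=|1-L|>0.$$
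A string $s$ of $\ell$ signs has the *value* $[s]=\sum_{k\le\ell}s_k\beta^{-k}$. Say that $s$ *fits* a real number $x$ if
$$|x-[s]|\le L\beta^{-\ell}.$$
By summing a geometric tail, every initial segment of a string fits the value of that string.

The *converter* turns readings $x_1,x_2,\dots$ into digits, one at a time, by the rule
$$s_k=\operatorname{sgn}\big(x_k-[s^{k-1}]\big),\qquad \operatorname{sgn}(0)=+1.$$

**Lemma 2.1.** *Suppose that $|x_k-x|<\mu\beta^{-k}$ for $k=1,\dots,\ell$.*

*(a) If $\beta>2$ and $x=[\sigma]$ for a string $\sigma$ of length at least $\ell$, then $s^\ell=\sigma^\ell$.*

*(b) If $\beta<2$ and $|x|\le L$, then $s^\ell$ fits $x$.*

*Proof:* Both claims hold for $\ell=0$. Assume the relevant one for $k-1$. In either case $s^{k-1}$ fits $x$, so the residual $r=\beta^k(x-[s^{k-1}])$ satisfies $|r|\le\beta L=L+1$.

Appending a sign $e$ to $s^{k-1}$ gives a string that fits $x$ exactly when $|er-1|\le L$. The bound $er-1\le L$ is automatic, so
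$$\text{the extension by $e$ fits $x$}\iff er\ge1-L. \tag{3}$$
The digit $s_k$ is the sign of a number at distance less than $\mu$ from $r$. Hence $s_kr>-\mu$.

(a) Here $1-L=\mu$. Since $\sigma^k$ fits $x$, (3) gives $\sigma_kr\ge\mu$. This rules out $s_k=-\sigma_k$.

(b) Here $1-L=-\mu$, so (3) shows that $s^k$ fits $x$. $\square$

From now on the base is
$$\beta=\lambda^{1/R}.$$
Then $\beta>2$ when $R<\log\lambda$, and $\beta<2$ when $R>\log\lambda$. Because $Rt-1<n(t)\le Rt$, the digits keep pace with the plant:
$$\lambda^{-t}\le\beta^{-n(t)}\le\beta\lambda^{-t}. \tag{4}$$

## III. The necessity of anytime capacity

Each of the next three theorems builds one experiment that is both a run of the control loop and a run of a code. The state and the lag can then be compared on every sample path. Throughout, $\kappa$ denotes a constant depending only on $\lambda,R,\Omega,\Gamma$ and the control delay, if there is one.

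The first theorem gives [1, Theorems 3.3 and 3.5].

**Theorem 3.1.** *Let $0<R<\log\lambda$. Every observer/controller pair, with or without output feedback, yields a rate $R$ code. For each message, the code simulates the loop under a fixed admissible disturbance, and*
$$\lambda^{D_t}\le\max\{1,\kappa|X_t|\}. \tag{5}$$
*If the loop is $f$-stable, the code has reliability $g(d)=f(\lambda^d/\kappa)$. If the loop is $\eta$-stable, the code has reliability $\eta\log\lambda$, and hence*
$$C_{\rm any}(\eta\log\lambda)\ge\log\lambda.$$

### A. Encoder

Here $\beta>2$. Choose units so that $\Omega=4\lambda$, and take $N_t=0$. Plant the message in the disturbance by setting
$$z_t=[S^{n(t)}],\qquad W_t=\lambda^{t+1}(z_{t+1}-z_t).$$
The string $S^{n(t)}$ fits $z_{t+1}$, so (4) gives $|W_t|\le\lambda\beta L<2\lambda$. The disturbance is therefore admissible.

At time $t$ the encoder knows $z_t$ from the message. It knows $y_t$ by running the controller on $B_0^{t-1}$. It computes $X_t$ from (2), gives it to the observer, and sends the channel input that the observer chooses.

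### B. Decoder and probability of error

The decoder also computes $y_t$. It obtains $\widehat S(t)$ by running the converter for $n(t)$ steps, with every reading equal to $y_t$.

*Proof of Theorem 3.1:* Suppose $0\le d\le t$ and $|X_t|<\mu\lambda^d$. For every $k\le n(t-d)$, (2) and (4) give
$$|y_t-z_t|<\mu\lambda^{-(t-d)}\le\mu\beta^{-k}.$$
Lemma 2.1(a) with $x=z_t$ shows that $D_t\le d$. So if $D_t\ge1$, the choice $d=D_t-1$ forces $|X_t|\ge\mu\lambda^{D_t-1}$. This is (5) with $\kappa=\lambda/\mu$.

By (5), the event $D_t>d$ implies $|X_t|>\lambda^d/\kappa$. Its probability is thus at most $f(\lambda^d/\kappa)$ for an $f$-stable loop. For an $\eta$-stable loop, Markov's inequality bounds it by $\kappa^\eta E|X_t|^\eta\,2^{-(\eta\log\lambda)d}$. Finally, $R<\log\lambda$ was arbitrary. $\square$

## IV. The sufficiency of anytime capacity

### A. Overview

The two ends now exchange roles. The converter runs at the transmitter, and the receiver evaluates $[\,\cdot\,]$. The next theorem gives [1, Theorems 4.1, 4.2, 4.5 and Corollary 4.1] together. Following [1], a reliability $g$ evaluated at real arguments is taken to be nonincreasing and equal to 1 on the negative axis.

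**Theorem 4.1.** *Let $R>\log\lambda$, and let $v\ge0$ be an integer. Every rate $R$ code yields an observer with output feedback and a controller whose action $U_t$ depends only on $B_0^{t-v}$. For each admissible $(W,N)$, the loop runs the code on a fixed message, and*
$$|X_t|\le\kappa\lambda^{D_{t-v-1}}. \tag{6}$$
*If the code has reliability $g$, then $P(|X_t|>m)\le g(K+\log_\lambda m)$ for a constant $K$. If it has reliability $\alpha>\eta\log\lambda$, the loop is $\eta$-stable.*

*In particular, $\eta$-stabilization is possible whenever $C_{\rm any}(\alpha)>\log\lambda$ for some $\alpha>\eta\log\lambda$.*

### B. Observer

Here $\beta<2$, so $\mu<L$. Choose units so that
$$\frac{\Omega}{2(\lambda-1)}+\frac\Gamma2<\mu.$$
Let $z=\lim_t z_t$ and $q_t=z_t+\lambda^{-t}N_t$. Summing the tail of the series in (2) gives
$$|z_t-z|<\mu\lambda^{-t},\qquad |q_t-z|<\mu\lambda^{-t}. \tag{7}$$
In particular $|z|<L$, since $z_0=0$.

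With output feedback the observer knows $y_t$, so it can compute $q_t=y_t+\lambda^{-t}Y_t$. At time $t\ge1$ it uses the reading $q_t$ to produce the converter's digits $S_k$ for $n(t-1)<k\le n(t)$. It passes them to the encoder of the code.

By (7) and (4), these readings are within $\mu\beta^{-k}$ of $z$, strictly. Lemma 2.1(b) therefore gives
$$S^\ell\text{ fits }z\qquad\text{for every }\ell. \tag{8}$$
The numbers $q_t$ depend only on $(W,N)$. So the message is a fixed sequence, and the code's reliability guarantee applies to it.

### C. Controller

The controller runs the decoder and chooses
$$y_{t+1}=[\widehat S(t-v)].$$

### D. Stability

*Proof of Theorem 4.1:* Let $\tau\ge0$ and $i=\tau-D_\tau$. The string $S^{n(i)}$ fits $z$ by (8). It also fits $[\widehat S(\tau)]$, being an initial segment of $\widehat S(\tau)$. Using (4) and $\beta<2$,
$$\big|z-[\widehat S(\tau)]\big|\le2L\beta^{-n(i)}\le4L\lambda^{D_\tau-\tau}. \tag{9}$$
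The outer inequality also holds for $\tau<0$, because $|z|<L$. Taking $\tau=t-v-1$ and using (2) and (7),
$$|X_t|\le\mu+4L\lambda^{v+1+D_\tau}\le5L\lambda^{v+1}\lambda^{D_\tau}.$$
This is (6).

By (6), the event $|X_t|>m$ implies $D_\tau>\lfloor\log_\lambda(m/\kappa)\rfloor$. This gives the tail bound with $K=-1-\log_\lambda\kappa$. If $P(D_\tau>d)\le K'2^{-\alpha d}$ with $\alpha>\eta\log\lambda$, then
$$E\lambda^{\eta D_\tau}\le1+K'\sum_{d\ge0}\lambda^{\eta(d+1)}2^{-\alpha d}<\infty, \tag{10}$$
uniformly in $\tau$ and in the message. With (6), this proves $\eta$-stability. $\square$

## V. Removing the feedback link

Now the observer sees only $Y_0,\dots,Y_t$. As in [1], the controller tells it each channel output by displacing the plant. In the coordinates (2), each $y_{t+1}$ is chosen afresh, so earlier displacements need no cancelling term.

The next theorem gives [1, Theorem 5.3]. That result assumes $P(|B_t|\ge i)\le Ki^{-b}$ for some $b>\eta$, which implies the moment condition used here.

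**Theorem 5.1.** *Suppose the channel outputs are integers, and let $R>\log\lambda$. Every rate $R$ code yields a controller and an observer without output feedback. For each admissible $(W,N)$, the loop runs the code on a fixed message, and*
$$|X_t|\le\kappa\big(\lambda^{D_{t-2}}+|B_{t-1}|\big),\qquad t\ge1. \tag{11}$$
*The loop is $\eta$-stable if the code has reliability $\alpha>\eta\log\lambda$ and $E|B_t|^\eta$ is bounded uniformly over $t$ and the channel inputs.*

*Proof:* Keep the units and notation of Section IV. Put $\Delta=2\mu(\lambda+1)$, and let the controller choose
$$y_{t+1}=[\widehat S(t-1)]+\lambda^{-t-1}\Delta B_t.$$
We show by induction that the observer knows $B_0^{t-1}$ at time $t$. There is nothing to know at $t=0$.

If it knows $B_0^{t-1}$, it can compute $y_t$, $q_t$ and $\widehat S(t-1)$. On seeing $Y_{t+1}=\lambda^{t+1}(q_{t+1}-y_{t+1})$, it forms
$$\lambda^{t+1}\big(q_t-[\widehat S(t-1)]\big)-Y_{t+1}=\Delta B_t+\lambda^{t+1}(q_t-q_{t+1}).$$
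By (7), the last term is smaller in magnitude than $\mu\lambda+\mu=\Delta/2$. Rounding to a multiple of $\Delta$ therefore reveals $B_t$, in time for the next channel use.

The observer can thus act exactly as in Section IV-B, and (9) holds. Together with (2) and (7), it gives
$$|X_t|\le5L\lambda^{2}\lambda^{D_{t-2}}+\Delta|B_{t-1}|.$$
This is (11). The moment bound follows from (10) and $(a+b)^\eta\le2^\eta(a^\eta+b^\eta)$. $\square$

## VI. The equivalence of the two problems

### A. The same channels solve both

The three theorems combine into the equality of channel classes in [1, Section VII].

**Corollary 6.1.** *For $\lambda>1$ and $\eta>0$, the following properties of a channel are equivalent.*

1. *For all $\lambda'\in(1,\lambda)$ and $\eta'\in(0,\eta)$, the plant with gain $\lambda'$ can be $\eta'$-stabilized by an observer with output feedback.*
2. *For all $R\in(0,\log\lambda)$ and $\alpha\in(0,\eta\log\lambda)$, there is a rate $R$ code with reliability $\alpha$.*

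*If the output alphabet is finite, both are equivalent to property 1 without output feedback.*

*Proof:* Given $R$ and $\alpha$, choose $\lambda',\eta'$ with $R<\log\lambda'$ and $\alpha\le\eta'\log\lambda'$, and apply Theorem 3.1. Given $\lambda'$ and $\eta'$, choose $R\in(\log\lambda',\log\lambda)$ and $\alpha\in(\eta'\log\lambda',\eta\log\lambda)$, and apply Theorem 4.1 or Theorem 5.1. $\square$

### B. The critical rate

The margin $\mu$ vanishes at $R=\log\lambda$. So the constant $\kappa$ in Theorem 3.1 depends on $R$, as does the corresponding constant in [1].

Theorems 4.1 and 5.3 of [1] are printed with the rate condition "$\ge\log_2\lambda$", but the construction there needs $R>\log\lambda$. The strict reading used above is the correct one, as an entropy argument in the style of [7] shows.

Take $\lambda=2$ and a noiseless binary channel, which has zero lag at $R=1$. Let the $W_t$ be independent and uniform on $[-\Omega/2,\Omega/2]$. For $t\ge1$, let $h_t$ be the differential entropy of $X_t$, in bits, given $B_0^{t-1}$ and the shared randomness. Learning $B_t$ removes at most one bit, and doubling the state adds one.

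The entropy power inequality [12] says that $2^{2h(A+A'\mid T)}\ge2^{2h(A\mid T)}+2^{2h(A'\mid T)}$ when $A,A'$ are independent given $T$. It yields
$$2^{2h_{t+1}}\ge2^{2h_t}+\Omega^2.$$
So $h_t\to\infty$. A bounded $\eta$-moment would bound $h_t$, so no $\eta>0$ is attainable.

### C. Disturbances that react to the loop

Sufficiency extends to $W_t$ and $N_t$ that depend on the past of the loop, as happens with a quantized sensor. It also extends to codes that are reliable only on average over uniformly random messages.

Both cases are handled by the scrambling noted in [3]. Multiply each $S_k$, once produced, by a fresh shared random sign, and undo this at the decoder. The lag is unchanged. Each bit entering the encoder is now a fair sign independent of everything earlier, so the code runs exactly as it would on a uniformly random message. The bounds (6) and (11) hold on every sample path and are unaffected.

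### D. Discussion

The table shows what has become of each step of the original proof.

| Task | In [1] | Here |
|---|---|---|
| Recover bits from the controls | Gap computation and threshold decoder | Lemma 2.1(a) |
| Turn observations into bits | Virtual plant and virtual controller | Lemma 2.1(b) |
| Non-integer rates | Deferred to [2] | The choice $\beta=\lambda^{1/R}$ |
| Observation noise | Overlapping bins and a theorem on blocks of time | The choice of units |
| Control delay | A separate theorem | The index $v$ |
| No feedback link | The delay and noise results, plus a cancelling term | One more term in $y_{t+1}$ |

The necessity construction is that of [1], with a shorter verification. The main saving is that sufficiency now rests on the same inequality (3). Above base 2, that inequality forces the next digit with a margin to spare, so an approximate state determines the old bits. Below base 2, it allows either digit inside a margin, so the bits can be chosen before the state is known precisely. The threshold rate $\log_2\lambda$ is the rate at which the base equals 2.
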